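\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

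\title{A source coding theorem for first-order\\ description complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine how description complexity in first-order logic depends on entropy, for every probability distribution on every finite class of relational structures. No computability or definability assumption is needed. A typical $n$-element structure that carries $\iota$ bits of information is identified by a sentence of size $(2/r+\eps)\,\iota/\log\iota+\Oh_\eps(q\log n)$, where $r$ is its essential arity and $q$ is the quantifier rank needed to define it. The constant $2/r$ is optimal, and in the worst case the optimal constant is $4/r$. The proof rests on a short formula that reads off the bits of a canonical encoding of the rank $q$ theory of an unordered structure. The same construction shows that two $n$-element structures that differ at rank $q$ are separated by a sentence with $\Oh(q+\log n)$ quantifiers and size $\Oh(q\log n/\log q)$. As applications, we relate description complexity to the Boltzmann entropy of arbitrary large model classes, find the asymptotic description complexity of almost all trees, regular graphs and $p$-groups, and improve the bound of Nies and Tent for describing finite groups to the optimal one.
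\end{abstract}

\section{Introduction}

The description complexity of a finite model is the size of a shortest sentence that singles it out, up to isomorphism, from a given class of models. Jaakkola, Kuusisto and Vilander \cite{JKV} set out to extend the classical link between entropy and program length to this measure. They found an asymptotic identity for a modal logic over unary vocabularies, and their later articles \cite{JKV2,JKV3} also treat the unary case. For first-order logic $\FO$ with relations of higher arity, they showed by counting that description complexity outgrows the Boltzmann entropy of isomorphism classes, and they conjectured that some monotone connection with entropy nevertheless survives. Here we establish the link for $\FO$ over all finite relational vocabularies, all finite classes of models and all distributions.

There are two standard reasons why a description must be long. It may need a large quantifier rank, as shown by an Ehrenfeucht--Fra\"iss\'e game, or there may be too many models for each to have a short description. We prove that, up to a logarithmic factor in the rank, there is no third reason.

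We begin with two models of size at most $n$ that first differ at quantifier rank $q$. Unfolding a winning strategy gives a separating sentence of size $n^{\Oh(q)}$, and writing down one of the models gives size polynomial in $n$. We show that $\Oh(q+\log n)$ quantifiers and size $\Oh(q\log n/\log q)$ suffice (Theorem~\ref{thm:pairs}). Thus size and rank agree up to a constant factor when $q\ge n^{\Omega(1)}$, and polylogarithmic rank implies polylogarithmic size.

Next, let $\mu$ be any distribution on the isomorphism classes of a finite class $\cM$ of models of size at most $n$. A class $M$ carries $\iota=-\log\mu(M)$ bits of information. Let $D$ be the rank needed to define $M$ within $\cM$, and let $C$ be the least size of a sentence given which $M$ has conditional probability above $1/2$. For uniform $\mu$, this is exactly the description complexity of \cite{JKV}. Our main result, Theorem~\ref{thm:main}, says that apart from exceptions of probability exponentially small in $\iota$,
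\begin{equation}\label{eq:intro}
\Big(\frac2r-\eps\Big)\frac{\iota}{\log\iota}\ \le\ C\ \le\ \Big(\frac2r+\eps\Big)\frac{\iota}{\log\iota}+\Oh_\eps\big(\min\{n,\,D\log n\}\big).
\end{equation}
Here $r$ is the largest number of coordinates on which a relation of the model depends, equality included. For graphs $r=2$. With $4/r$ in place of $2/r$ the upper bound has no exceptions, and this constant is also optimal. Taking expectations, we get that $\langle\frac r2\,C\log C\rangle$ is asymptotic to the Shannon entropy of $\mu$ whenever the rank term is negligible.

Finally we turn to classes. In any class of models on $\{1,\dots,n\}$ whose Boltzmann entropy $H_B$ is much larger than $n\log n$, a typical member has description complexity $(2/r+o(1))H_B/\log H_B$. For definable classes, the bounds hold even when a model must be separated from all models of its size. For example, almost all cubic graphs have description complexity $(1/2+o(1))n$, and almost all trees have description complexity about $1.56\,n/\log n$. Nies and Tent \cite{NT} described every group of order $n$ by a sentence of length $\Oh(\log^3n)$. We obtain the optimal bound $\Oh(\log^3n/\log\log n)$ in a few lines from the known estimate for the number of groups.

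For computable distributions on strings, expected Kolmogorov complexity equals entropy up to a constant \cite{LV}. A sentence recognises a model without producing it, so the closer analogue of our results is language compression for Sipser's distinguishing complexity \cite{Sipser}. Buhrman, Fortnow and Laplante \cite{BFL} showed that about $2\log|A|$ bits distinguish every member of a set $A$ of strings and that about $\log|A|$ bits distinguish most members. Buhrman, Laplante and Miltersen \cite{BLM} showed that the factor $2$ is needed. Those upper bounds hash a string. A sentence, however, sees an unordered structure, and it is often too short to name the elements. Our main task is to give it a string to hash.

For graphs, formula length is bounded by a tower function of the rank \cite{PSV}; see also the survey \cite{PV}. Formula size and the number of quantifiers are captured by the games of \cite{AI,HV} and \cite{Imm,FLVW}, respectively. For properties, the number of quantifiers can be nonelementary in the rank, by a counting argument recalled in \cite{FLVW}.\footnote{The explicit lower bound $2^{\Omega(k^2)}$ of \cite[Section 2]{FLVW} appears to be mistaken. The property used there, that all $k$-vertex graphs with a dominating vertex occur as subgraphs, can be expressed with $\Oh(k^2)$ quantifiers by quantifying universally over adjacency bits.} Vinall-Smeeth \cite{VS} proved an exponential gap for a single pair of models when the number of variables is bounded. Theorem~\ref{thm:pairs} shows that full $\FO$ behaves very differently.

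Our proofs use several known ideas. Types were ordered in fixed-point logic, for a fixed number of variables, in \cite{AV,DLW}. We order rank $q$ types by a formula of size $\Oh(q)$ and use positions in this order as addresses. Repeated subformulas are merged by the device of \cite{SM,FR}. We hash with Rabin's fingerprints \cite{Rabin}, reusing one modulus over several blocks, much as a seed is reused in extraction from block sources \cite{NZ}. Saving a logarithmic factor when storing data goes back to Lupanov \cite{Lupanov}, and \cite{CFIKLS} gives an analogue for the number of quantifiers over strings.

\section{Preliminaries}

Logarithms are binary. We fix a finite relational vocabulary $\tau$ with positive arities and let $m$ be the largest arity in $\tau\cup\{=\}$. Implied constants may depend on $\tau$, and other dependencies are shown as subscripts. Models are finite and have at least two elements. The class of models with domain $\{1,\dots,n\}$ is $\Mod_n(\tau)$. We put
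\[
\Lambda(x):=x/\log(x+2).
\]
This function is increasing, and $\Lambda(\theta x+y)\le\theta\Lambda(x)+y$ for $\theta\ge1$ and $x,y\ge0$.

As in \cite{JKV}, formulas are in negation normal form, and the \textbf{size} of a formula is its number of literals, binary connectives and quantifiers. Negation and implication are abbreviations. The \textbf{rank} is the nesting depth of quantifiers.

Let $\cM$ be a finite class of models. By a \textbf{class of} $\cM$ we mean an isomorphism class $M\subseteq\cM$. A sentence \textbf{defines} $M$ if its models in $\cM$ are exactly the members of $M$. The least size of such a sentence is the \textbf{description complexity} $C_\cM(M)$, and the least rank is $D_\cM(M)$. Clearly $1\le D_\cM(M)\le C_\cM(M)$. For $\cM=\Mod_n(\tau)$ we write $C(M)$ and speak of \textbf{absolute} description complexity.

Let $\mu$ be a distribution that gives every class of $\cM$ positive probability, and let $\langle\cdot\rangle$ denote expectation. We put $\iota(M):=-\log\mu(M)$, so the \textbf{Shannon entropy} is $H_S(\mu)=\langle\iota\rangle$. A sentence \textbf{identifies} $M$ if it is true in $M$ and the other classes in which it is true have total probability less than $\mu(M)$. The least size of such a sentence is $C_\mu(M)$. If $\mu$ is uniform, then $C_\mu=C_\cM$. For general $\mu$ some relaxation of definability is unavoidable, because $C_\cM$ does not depend on $\mu$.

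A coordinate of a relation is \textbf{essential} if changing that entry of some tuple changes whether the tuple is in the relation. The \textbf{essential arity} $r(M)$ is the largest number of essential coordinates of a relation from $\tau\cup\{=\}$ in the models of $M$. Thus $2\le r(M)\le m$.

We identify a binary string $x_0\dots x_{N-1}$ with the polynomial $\sum_u x_uZ^u$ over $\mathbb F_2$. The following classical facts are proved in Appendix~\ref{app:rabin} for completeness.

\begin{proposition}[\cite{Rabin,FT}]\label{prop:rabin}
\leavevmode
\begin{enumerate}
\item[(a)] Two distinct strings of the same length, at most $N$, are congruent modulo a uniformly random irreducible polynomial of degree $b$ with probability at most $2N2^{-b}$.
\item[(b)] Given $f$, and $u$ in binary, each coefficient of $Z^u\bmod f$ can be computed in space polylogarithmic in the input length.
\end{enumerate}
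\end{proposition}

We now set up a way to build short formulas. A bounded number of variables, including two called $\zero$ and $\one$, are \textbf{reserved}. A \textbf{setting} is a model with an assignment that satisfies a fixed quantifier-free formula $\Init$ in the reserved variables. For now, $\Init$ is $\zero\ne\one$. We strengthen it in Section~\ref{sec:dist}, which preserves all upper bounds. A variable $v$ holds the bit $[v]$, which is $1$ if $v=\one$ and $0$ otherwise. A tuple $\bar v$ holds a string $[\bar v]$, also read as a binary number. The statements $[\bar u]=[\bar v]$ and $[\bar u]<[\bar v]$ have formulas of linear size. A decision tree of size $\Oh(q)$, called a \textbf{multiplexer}, says that $z$ is entry number $[\bar p]$ in a list of $q$ variables. Numbers that are too large select the last entry.

A \textbf{condition} $P$ is a property of settings that depends on finitely many variables. Its \textbf{cost} is the least size of a formula $\widehat P(e)$, with $e$ a new variable, that holds in a setting exactly when $[e]$ is the truth value of $P$. Unreserved free variables other than $e$ on which $P$ does not depend can be replaced by $\one$. If $P$ depends on no unreserved variable, then the existential closure of $\Init\land\widehat P(\one)$ is a sentence of size $\cost(P)+\Oh(1)$.

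Given conditions $P_1,\dots,P_k$, choose for each $P_i$ a list $\bar z_i$ of unreserved variables, its \textbf{arguments}. The other variables on which $P_i$ depends are its \textbf{parameters}. A \textbf{call} $P_i[\bar u]$ means $P_i$ evaluated with $\bar z_i$ set to the values of $\bar u$. A \textbf{definition} is a formula that may use calls as atoms and that binds no parameter and no reserved variable. Its \textbf{weight} is its size when each call $P_i[\bar u]$ counts as $1+|\bar z_i|$. Parameters contribute nothing to the weight.

\begin{lemma}\label{lem:comp}
A condition given by a definition of weight $s$ from $P_1,\dots,P_k$ has cost at most $\sum_i\cost(P_i)+\Oh(s)$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $\theta$ be the definition. Using fresh bound variables, put $(e=\one\land\theta)\lor(e\ne\one\land\neg\theta)$ in prenex form $\Pi\,\theta_0$. Obtain $\theta_1$ from $\theta_0$ by replacing each occurrence $c$ of a call by $e_c=\one$, where $e_c$ is fresh. Rename the arguments and the variable $e$ of $\widehat P_i$ to fresh variables $\bar z_i',e'$, and take
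\[
\Pi\ \exists(e_c)_c\,\Big(\theta_1\land\bigwedge_i\forall\bar z_i'\,\forall e'\Big(\bigvee_{c=P_i[\bar u]}(\bar z_i'=\bar u\land e'=e_c)\ \to\ \widehat P_i(\bar z_i',e')\Big)\Big),
\]
where $i$ ranges over the conditions that are called. The second conjunct holds exactly when each $[e_c]$ is the truth value of the call $c$. Each $\widehat P_i$ occurs once, and the rest has size $\Oh(s)$.
\end{proof}

\section{Pairs: Formula size is almost linear in quantifier rank}\label{sec:pairs}

Fix $q\ge2$. An atomic formula in $y_1,\dots,y_q$ can be named by $\Oh(\log q)$ bits, which give a symbol of $\tau\cup\{=\}$ and $m$ indices. We arrange that every string of this length names some atom. Using $m$ multiplexers, we get a formula $\At(\bar y,\bar p)$ of size $\Oh(q)$ saying that the atom named by $[\bar p]$ holds of $\bar y$. The \textbf{diagram} $T_q(\bar a)$ of a $q$-tuple $\bar a$ is the string of these truth values. We order diagrams lexicographically. By quantifying over the first position of difference, both $T_q(\bar y)=T_q(\bar y')$ and $T_q(\bar y)<T_q(\bar y')$ can be expressed in size $\Oh(q)$.

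For $j<q$, the \textbf{type} of a $j$-tuple $\bar a$ is the set
\[
T_j(\bar a):=\{T_{j+1}(\bar a,b)\mid b\text{ is an element of the model}\}.
\]
Two models satisfy the same sentences of rank at most $q$ if and only if they have the same $T_0$ \cite[Chapter 2]{EF}. We order the types of each level recursively: $S<S'$ if the least element of the symmetric difference of $S$ and $S'$ belongs to $S'$. These linear orders do not depend on the model. The \textbf{address} of a $q$-tuple $\bar a$ is $(i_1,\dots,i_q)$, where $i_j$ is the number of elements of $T_{j-1}(a_1,\dots,a_{j-1})$ smaller than $T_j(a_1,\dots,a_j)$. In a model of size at most $n$ we have $0\le i_j<n$.

We say that $\bar s=(s_1,\dots,s_q)$ \textbf{selects} $j\in\{1,\dots,q\}$ if $[\bar s]=1^j0^{q-j}$. A quantifier-free formula $\Sel$ of size $\Oh(q)$ says that $\bar s$ selects some $j$. We read $s_{q+1}$ as $\zero$ and write $J_i$ for $s_i=\one\land s_{i+1}\ne\one$. The next lemma says that one short formula can check any entry of an address.

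\begin{lemma}\label{lem:pos}
For every $\ell\ge1$ there is a condition $\Pos(\bar s,\bar x,\beta_1,\dots,\beta_\ell)$ of cost $\Oh(q+\ell)$ with the following property. If $\bar s$ selects $j$, then $\Pos$ holds if and only if the $j$th entry of the address of $\bar x$ is $[\bar\beta]$.
\end{lemma}

\begin{proof}
The definitions below do not mention $j$. We explain their meaning when $\bar s$ selects $j$. For an element $v$, let $\pos(v)$ be the number of elements of $T_{j-1}(x_1,\dots,x_{j-1})$ smaller than $T_j(x_1,\dots,x_{j-1},v)$.

\medskip\noindent\textbf{Comparing.}
We define conditions $K_q,\dots,K_0$. The unreserved variables of $K_i$ are among $y_1,\dots,y_i$, $y_1',\dots,y_i'$, $z$, $\bar s$, $\bar x$, $v$ and $v'$. We say that a condition \emph{compares} $A$ with $A'$ if it expresses $A<A'$ when $[z]=1$ and $A=A'$ when $[z]=0$.

Let $K_q$ compare $T_q(\bar y)$ with $T_q(\bar y')$. Its cost is $\Oh(q)$. Given $K_i$, take $(y_i,y_i',z)$ as its arguments, and write $\mathrm{Lt}(b,b')$ for $K_i[b,b',\one]$ and $\mathrm{Eq}(b,b')$ for $K_i[b,b',\zero]$. Define $K_{i-1}$ by the first case that applies:
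\[
K_{i-1}:=
\begin{cases}
K_i[x_i,x_i,z] & \text{if }[s_{i+1}]=1,\\
K_i[v,v',z] & \text{if }[s_i]=1,\\
\forall b\,\exists b'\,\mathrm{Eq}(b,b')\land\forall b'\,\exists b\,\mathrm{Eq}(b,b') & \text{if }[z]=0,\\
\exists b'\,\forall b\,\big(\neg\mathrm{Eq}(b,b')\land(\mathrm{Lt}(b,b')\to\exists b''\,\mathrm{Eq}(b,b''))\big) & \text{otherwise.}
\end{cases}
\]
This definition has bounded weight, so Lemma~\ref{lem:comp} gives $\cost(K_0)=\Oh(q)$.

For $i>j$, one of the last two cases applies. The third expresses equality of two sets of types. The fourth expresses $S<S'$, since this holds exactly when there is an element of $S'\setminus S$ such that all smaller elements of $S$ belong to $S'$. By downward induction, $K_i$ compares $T_i(y_1,\dots,y_i)$ with $T_i(y_1',\dots,y_i')$ for all $i\ge j$. The remaining steps substitute $v,v'$ for $y_j,y_j'$, and $x_i$ for both $y_i$ and $y_i'$ when $i<j$. Hence $K_0$ compares $\pos(v)$ with $\pos(v')$.

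\medskip\noindent\textbf{Counting.}
We define $B_0,\dots,B_\ell$ with arguments $(v,v',z)$. For $[z]=1$, the condition $B_h$ says that $\pos(v)<\pos(v')$. For $[z]=0$, it says that $\pos(v')-\pos(v)=[\beta_1\dots\beta_h]$. We start with $B_0:=K_0$. For $[z]=1$ let $B_h$ be $B_{h-1}[v,v',\one]$, and for $[z]=0$ let it be
\[
\exists b\,\exists b'\,\big(B_{h-1}[v,b,\zero]\land B_{h-1}[b,b',\zero]\land\pos(v')=\pos(b')+[\beta_h]\big).
\]
The values of $\pos$ form an initial segment of $\mathbb N$. So this definition is correct, and its last conjunct can be written with a bounded number of calls $B_{h-1}[\cdot,\cdot,\one]$. Thus $\cost(B_\ell)=\Oh(q+\ell)$. Finally, let
\[
\Pos:=\exists b\,\exists b'\,\Big(\forall b''\,\neg B_\ell[b'',b,\one]\land\bigvee_{i=1}^q(J_i\land b'=x_i)\land B_\ell[b,b',\zero]\Big).
\]
This definition has weight $\Oh(q)$ and says that $\pos(x_j)=[\bar\beta]$.
\end{proof}

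A \textbf{code of width} $a$ is a condition $X(u_1,\dots,u_a)$ whose truth value is determined by $[\bar u]$ and the isomorphism type of the model. It assigns to each model $\MM$ a string $X(\MM)$ of length $2^a$, indexed by $[\bar u]$.

\begin{theorem}\label{thm:codes}
For all $n,q\ge2$ there are codes with the following properties on models of size at most $n$.
\begin{enumerate}
\item[(a)] The code $X_q$ has cost $\Oh(q\log n)$ and width between $q$ and $\Oh(q\log n)$. Two models get the same string if and only if they satisfy the same sentences of rank at most $q$.
\item[(b)] The code $X_{\cong}$ has cost $\Oh(n)$ and width between $1$ and $\Oh(\log n)$. Two models get the same string if and only if they are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\ell=\lceil\log n\rceil$, and let $\bar u_1,\dots,\bar u_q$ be tuples of $\ell$ variables. Put
\[
X_q(\bar u_1,\dots,\bar u_q,\bar p):=\exists\bar x\Big(\At(\bar x,\bar p)\land\forall\bar s\,\Big(\Sel\to\exists\bar\beta\,\Big(\bigvee_{j=1}^q(J_j\land[\bar\beta]=[\bar u_j])\land\Pos[\bar s,\bar x,\bar\beta]\Big)\Big)\Big).
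\]
This has cost $\Oh(q\ell)$. It says that some tuple with address $([\bar u_1],\dots,[\bar u_q])$ satisfies the atom named by $[\bar p]$.

View $T_0$ as an ordered tree of depth $q$. The children of a set are its elements in increasing order, and the leaves are diagrams. Every tuple traces the branch given by its address, and every branch is traced by some tuple. The string $X_q(\MM)$ records which addresses are branches, through the atom $y_1=y_1$, and it records the diagram at the end of each branch. Therefore this string and $T_0$ determine each other.

(b) Consider diagrams of $n$-tuples. The formula $\forall z\bigvee_{i\le n}z=y_i$ says that $\bar y$ lists all elements, possibly with repetitions. Let $X_\cong(\bar p)$ say that $\At(\bar y,\bar p)$ holds for some list $\bar y$ whose diagram is least among all lists. This takes size $\Oh(n)$. Since diagrams include equalities, the least one is a complete isomorphism invariant.
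\end{proof}

Two models that differ at rank $q$ differ in some bit of $X_q$, so a sentence of size $\Oh(q\log n)$ separates them. Writing the address in a larger base gives a little more.

\begin{theorem}\label{thm:pairs}
Let $q\ge2$ be the least rank of a sentence separating two given models of size at most $n$. Then they are separated by a sentence with $\Oh(q+\log n)$ quantifiers and size $\Oh(q\log n/\log q)$.
\end{theorem}

\begin{proof}
There are only finitely many inequivalent sentences of rank at most $5$, so assume $q\ge6$. A model with $k$ elements is described up to isomorphism in rank $k+1$. Hence both models have at least $q-1\ge2\sqrt q$ elements. Put $\lambda=\lceil\frac12\log q\rceil$, $h=\lceil(\log n)/\lambda\rceil$ and $\ell=h\lambda$. Then $2^\lambda\le2\sqrt q$, $h=\Oh(\log n/\log q)$ and $\ell=\Oh(\log n)$.

By the proof of Theorem~\ref{thm:codes}, there are $(i_1,\dots,i_q)$ and an atom $\alpha$ such that exactly one of the two models has a tuple with this address that satisfies $\alpha$. Split each $i_j$ into $\lambda$-bit digits $i_{j,1},\dots,i_{j,h}$, and split $\bar\beta$ into blocks $\bar\beta_1,\dots,\bar\beta_h$ in the same way. Take a variable $d_\sigma$ for each $\sigma\in\{0,1\}^\lambda$, and let
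\[
\chi:=\bigwedge_{g=1}^h\bigvee_\sigma\big(z_g=d_\sigma\land[\bar\beta_g]=\sigma\big)\ \land\ \bigvee_{j=1}^q\Big(J_j\land\bigwedge_{g=1}^hz_g=d_{i_{j,g}}\Big).
\]
This formula is quantifier-free and has size $\Oh(h2^\lambda\lambda+qh)=\Oh(qh)$. If the $d_\sigma$ are distinct and $\bar s$ selects $j$, then $\exists\bar z\,\chi$ says that $[\bar\beta]=i_j$. So the models are separated by
\[
\exists\zero\,\exists\one\,\exists\bar d\,\exists\bar x\,\Big(\zero\ne\one\land\bigwedge_{\sigma\ne\sigma'}d_\sigma\ne d_{\sigma'}\land\alpha(\bar x)\land\forall\bar s\,\big(\Sel\to\exists\bar\beta\,\exists\bar z\,(\chi\land\widehat{\Pos}(\one))\big)\Big).
\]
The part outside $\chi$ has size $\Oh(q+\log n)$, which gives both bounds.
\end{proof}

\begin{remark}\label{rem:logn}
The dependence on $n$ cannot be removed. Let $V_k$ be the $k$th level of the cumulative hierarchy, and let $n=|V_{k+1}|$. There are at least $2^{n/2}$ models $(V_k\cup S,\in)$ with $S\subseteq V_{k+1}\setminus V_k$. A set is defined by listing its members, so any two of these models differ at rank $k+2=\Oh(\log^*n)$. Separating all pairs takes at least $n/2$ inequivalent sentences, and there are $2^{\Oh(s\log s)}$ inequivalent sentences of size at most $s$. So some pair requires size $\Omega(\log n/\log\log n)$.
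\end{remark}

\section{Distributions: Entropy determines description complexity}\label{sec:dist}

To separate a model from many others at once, a sentence will store a fingerprint of the model's code and verify it. We first show how to store data at the optimal rate, then choose the fingerprints, and then prove the main theorem.

\subsection{Storing and processing data}

Let $\alpha(z_1,\dots,z_r)$ be an atomic formula with $2\le r\le m$. For each $i\le r$ we reserve variables $\mathbf c^i_1,\dots,\mathbf c^i_r$ and $\mathbf d^i$. The formula $\Init_\alpha$ says that $\zero\ne\one$ and that, for each $i$, the atom $\alpha(\mathbf c^i_1,\dots,\mathbf c^i_r)$ is true but becomes false when $\mathbf c^i_i$ is replaced by $\mathbf d^i$. In a model of essential arity $r$, some $\Init_\alpha$ is satisfiable. Indeed, take a relation with $r$ essential coordinates, put $z_1,\dots,z_r$ in these, and put $z_1$ in the others.

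We say that a condition $I(\bar p)$ \textbf{presents} a string $w$ if its truth value is the bit of $w$ at position $[\bar p]$ whenever $[\bar p]<|w|$. The string may depend on the rest of the setting, but its length is fixed and $|\bar p|=\lceil\log|w|\rceil$. For example, a multiplexer presents $[\bar u]$ at cost $\Oh(|\bar u|)$.

\begin{lemma}\label{lem:table}
Let $\Init=\Init_\alpha$. Every fixed string $w$ of length $K$ is presented by a condition of cost at most $(2/r+o(1))\Lambda(K)$, uniformly in $w$ as $K\to\infty$.
\end{lemma}

\begin{proof}
We store the data in the names of variables. Put $\lambda=\lfloor\log K-\sqrt{\log K}\rfloor$, $t=\lceil\log^2K\rceil$ and $G=\lceil K/(tr\lambda)\rceil$. Pad $w$ and cut it into words $w(g,j,i)\in\{0,1\}^\lambda$ for $g\le G$, $j\le t$ and $i\le r$. The position $[\bar p]$ refers to bit number $h^*$ of some word $w(g^*,j^*,i^*)$, where positions beyond $w$ are treated as $0$. A Boolean circuit of size $\log^{\Oh(1)}K$ computes these four numbers. By quantifying its gate values existentially and checking them, we may assume that the four numbers are held in variables.

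Let $\bar o=(\mathbf d^1,\mathbf c^1_2,\dots,\mathbf c^1_r)$, so that $\alpha(\bar o)$ is false. Quantify existentially a variable $y_{j,i,v}$ for each $j\le t$, $i\le r$ and $v\in\{0,1\}^\lambda$, and require
\[
y_{j,i,v}=
\begin{cases}
o_i&\text{if }j\ne j^*,\\
\mathbf d^{i}&\text{if }j=j^*,\ i=i^*\text{ and }v_{h^*}\ne[e],\\
\mathbf c^{i^*}_i&\text{otherwise.}
\end{cases}
\]
Each requirement has size $\log^{\Oh(1)}K$, so the total size so far is $tr2^\lambda\log^{\Oh(1)}K=o(\Lambda(K))$. Now add the conjunct
\[
\bigvee_{g\le G}\Big(g^*=g\ \land\ \bigvee_{j\le t}\alpha\big(y_{j,1,w(g,j,1)},\dots,y_{j,r,w(g,j,r)}\big)\Big).
\]
Consider the disjunct for $g^*$. Its atoms with $j\ne j^*$ are false. Its atom with $j=j^*$ is true exactly when bit $h^*$ of $w(g^*,j^*,i^*)$ equals $[e]$. So we have built the required formula $\widehat I(e)$. The last conjunct has size $G\,(2t+\Oh(\log K))=(2/r+o(1))\Lambda(K)$.
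\end{proof}

The stored data will be processed by a machine. The following lemma is the usual simulation of space by quantifiers, proved in Appendix~\ref{app:machine}.

\begin{lemma}\label{lem:machine}
Fix a deterministic Turing machine with $k$ read-only inputs that halts and uses polylogarithmic space. Suppose $I_1,\dots,I_k$ present strings of length at most $L$, where $L\ge4$. Then the condition that the machine accepts these strings has cost at most $\sum_i\cost(I_i)+\log^{\Oh(1)}L$. The exponent depends on the machine.
\end{lemma}

Let $N=2^a$ with $a\ge1$. For $x\in\{0,1\}^N$, write $x|_\ell$ for the prefix of length $\ell$. A \textbf{test} consists of at most two irreducible polynomials, its moduli, and a list of \textbf{checks} $(\ell,f,\rho)$, where $\ell\le N$, $f$ is a modulus and $\deg\rho<\deg f$. The string $x$ \textbf{passes} the test if $x|_\ell\equiv\rho\pmod f$ for all checks. We write a test as a string $w$ that lists each modulus once. For each check it then gives $\ell$, a bit choosing $f$, and the $\deg f$ coefficients of $\rho$. Each field is preceded by its length in self-delimiting binary.

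\begin{lemma}\label{lem:verify}
Let $X$ be a code of width $a$. If $I$ presents a test $w$, then the condition that $X(\MM)$ passes $w$ has cost at most
\[
\cost(I)+\cost(X)+\Oh(a)+\log^{\Oh(1)}|w|.
\]
\end{lemma}

\begin{proof}
Consider a machine whose inputs are $w$ and a triple $(i,u,\xi)$, where $i$ has $\lceil\log|w|\rceil$ bits, $u<N$ and $\xi\in\{0,1\}$. If position $i$ of $w$ holds coefficient $h$ of $\rho$ in a check $(\ell,f,\rho)$, the machine outputs
\[
\xi\cdot1_{u<\ell}\cdot(Z^u\bmod f)_h+1_{u=0}\cdot\rho_h\ \in\ \mathbb F_2.
\]
Otherwise it outputs $0$. By Proposition~\ref{prop:rabin}(b), polylogarithmic space suffices. A string $x$ passes $w$ if and only if, for every $i$, the outputs on $(i,u,x_u)$ for $u<N$ sum to zero.

Hold $i,u,\xi$ in variables $\bar\imath$, $u_1,\dots,u_a$ and $z$. By Lemma~\ref{lem:machine}, the condition $A$ that the output is $1$ has cost at most $\cost(I)+\Oh(a)+\log^{\Oh(1)}|w|$. With $z$ as the only argument of $A$ and no arguments for $X$, put
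\[
S_a:=(X\land A[\one])\lor(\neg X\land A[\zero]).
\]
For $j=a,\dots,1$, take $u_j$ as the only argument of $S_j$, and let $S_{j-1}$ be the exclusive or of $S_j[\zero]$ and $S_j[\one]$. By Lemma~\ref{lem:comp}, each step adds a constant to the cost. The required condition is $\forall\bar\imath\,\neg S_0[\bar\imath]$.
\end{proof}

\subsection{Isolating a string}

Let $\nu$ be any distribution on $\{0,1\}^N$, where $N=2^a$. A test \textbf{isolates} $x$ if $x$ passes it and the other strings that pass have total probability less than $\nu(x)$. With a single fingerprint we pay twice, once for the modulus and once for the remainder. To avoid this, we apply one short modulus to several prefixes.

\begin{lemma}\label{lem:isolate}
Let $k,t\ge1$ be integers, and let $S=\{x\mid\nu(x)\ge2^{-k}\}$.
\begin{enumerate}
\item[(a)] Every $x\in S$ is isolated by a test of length at most $(2+1/t)k+\Oh_t(a)$.
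\item[(b)] Outside a set of probability at most $2^{1-a-k/t^2}$, every $x\in S$ is isolated by a test of length at most $(1+6/t)k+\Oh_t(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a random irreducible $f$ of degree $k+a+1$. By Proposition~\ref{prop:rabin}(a), the expected total probability of the other strings congruent to $x$ is less than $2^{-k}\le\nu(x)$. So for some $f$ the check $(N,f,x\bmod f)$ isolates $x$. This test has length $2k+\Oh(a+\log k)$.

(b) Put $\delta=2^{-a-k/t^2}$. For a string $\sigma$ of length at most $N$, let $\nu(\sigma)$ be the total probability of its extensions. We define the \emph{cuts} of $x\in S$ as follows. Let $\ell_0=0$. While $\ell_{j-1}<N$, let $\ell_j$ be the least $\ell>\ell_{j-1}$ with
\[
\nu(x|_\ell)<2^{-k/t}\,\nu(x|_{\ell_{j-1}}),
\]
or $N$ if there is no such $\ell$. Every step but the last divides the probability by more than $2^{k/t}$. Since $\nu(x)\ge2^{-k}$, there are at most $t$ steps. In particular, at most $N^t$ sequences of cuts occur.

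A \emph{candidate at step} $j$ is a string $\sigma$ of length $\ell_j$ that extends $x|_{\ell_{j-1}}$ and satisfies $\nu(\sigma|_{\ell_j-1})\ge2^{-k/t}\nu(x|_{\ell_{j-1}})$. The set of candidates depends only on $x|_{\ell_{j-1}}$ and $\ell_j$. It contains $x|_{\ell_j}$ and has at most $2^{k/t+1}$ elements. Call $x$ \emph{good} for $f$ if at no step $j$ is another candidate congruent to $x|_{\ell_j}$ modulo $f$. Let
\[
b=\lceil k/t+\log(4tN/\delta)\rceil.
\]
For a random irreducible $f$ of degree $b$, a given $x$ fails to be good with probability at most $t2^{k/t+1}\cdot2N2^{-b}\le\delta$. We can therefore fix $f$ so that the strings of $S$ that are not good have total probability at most $\delta$.

For good $x$, let $F(x)$ be the set of all $y\in\{0,1\}^N$ such that $y|_{\ell_j}\equiv x|_{\ell_j}\pmod f$ at every cut $\ell_j$ of $x$. Suppose that two distinct good strings $x,x'$ have the same cuts, and let $j$ be least with $x|_{\ell_j}\ne x'|_{\ell_j}$. These two prefixes belong to the same set of candidates, so they are not congruent. Hence $F(x)$ and $F(x')$ are disjoint. Summing over the sequences of cuts gives
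\[
\sum_{x\text{ good}}\nu(F(x))\le N^t.
\]
It follows that the good strings with $\nu(F(x))>\nu(x)N^t/\delta$ have total probability at most $\delta$.

Let $x$ be any other good string, and let $b'=\lceil\log(2N^{t+1}/\delta)\rceil$. For a random irreducible $f'$ of degree $b'$, the expected total probability of the strings in $F(x)\setminus\{x\}$ congruent to $x$ is less than $2N2^{-b'}\nu(F(x))\le\nu(x)$. So for some $f'$, the checks that define $F(x)$ together with $(N,f',x\bmod f')$ isolate $x$. This test has length at most
\[
(t+1)b+2b'+\Oh_t(a+\log k)=\Big(1+\frac2t+\frac3{t^2}\Big)k+\Oh_t(a+\log k)\le\Big(1+\frac6t\Big)k+\Oh_t(a).
\]
The strings of $S$ that we discarded have total probability at most $2\delta$.
\end{proof}

\subsection{The coding theorem}

For the lower bound we refine the count in \cite[Section 5]{JKV}. The \textbf{pattern} of a model records which coordinates of which relations are essential. There are $\Oh(1)$ patterns.

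\begin{lemma}\label{lem:count}
Over the models of a fixed pattern with essential arity $r$, there are at most $2^{(r/2)s\log s+\Oh(s)}$ inequivalent sentences of size at most $s$, for $s\ge1$.
\end{lemma}

\begin{proof}
Name each variable by the node of the syntax tree that binds it. In every inessential coordinate of a literal, put the variable of the nearest quantifier above the literal. This preserves truth in the models considered. The sentence is now determined by a tree with at most $s$ nodes and labels from a fixed finite set, together with at most $r$ names at each leaf. There are $2^{\Oh(s)}$ such trees, and each has at most $(s+1)/2$ leaves.
\end{proof}

For the rest of this section, let $\cM$ be any finite class of models of size at most $n$, and let $\mu$ be any positive distribution on its classes. We call
\[
Q(M):=\min\{n,\ D_\cM(M)\log n\}
\]
the \textbf{rank term} of $M$. We often omit the argument $M$.

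\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c>0$ and $0<\gamma<1$, depending only on $\eps$ and $\tau$, such that the following hold.
\begin{enumerate}
\item[(a)] Every class satisfies $C_\mu\le(4/r+\eps)\Lambda(\iota)+cQ$.
\item[(b)] For every $h\ge0$, the classes with $\iota\ge h$ that violate
\begin{equation}\label{eq:main}
(2/r-\eps)\Lambda(\iota)\ \le\ C_\mu\ \le\ (2/r+\eps)\Lambda(\iota)+cQ
\end{equation}
have total probability at most $c\,2^{-\gamma h}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $\eps<1/m$, and let $t$ be large in terms of $\eps$. The \emph{level} of a class is the integer $k$ with $k-1\le\iota<k$. We assign a code from Theorem~\ref{thm:codes} to each class $M$. If $Q(M)=n$ we take $X_\cong$, and otherwise we take $X_q$ with $q=\max\{2,D_\cM(M)\}$. The assigned code $X$ has cost and width $\Oh(Q)$, and no other class of $\cM$ has the string $X(M)$. Let $\nu_X$ be the image of $\mu$ under $X$, so that $\nu_X(X(M))=\mu(M)$.

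Suppose a test $w$ isolates $X(M)$ with respect to $\nu_X$. Choose $\alpha$ with $r=r(M)$ variables so that $\Init_\alpha$ is satisfiable in $M$. Lemmas~\ref{lem:table} and~\ref{lem:verify} give a sentence that holds in a model $\MM$ exactly when $\Init_\alpha$ is satisfiable in $\MM$ and $X(\MM)$ passes $w$. This sentence identifies $M$, so
\begin{equation}\label{eq:test}
C_\mu(M)\le(2/r+1/t)\Lambda(|w|)+\Oh_t(Q).
\end{equation}
Let $k$ be the level of $M$. If $|w|\le\theta k+\Oh_t(Q)$ with $1\le\theta\le3$, then $\Lambda(|w|)\le\theta\Lambda(\iota)+\Oh_t(Q)$. So Lemma~\ref{lem:isolate}(a) and \eqref{eq:test} prove part (a).

In the same way, Lemma~\ref{lem:isolate}(b) proves the upper bound in \eqref{eq:main}, apart from some exceptions. The exceptions of level $k$ that are assigned a given code of width $a$ have probability at most $2^{1-a-k/t^2}$. The width of $X_\cong$ is at least $1$, and that of $X_q$ is at least $q\ge2$. Summing over the codes, all exceptions of level $k$ have probability at most $2^{1-k/t^2}$.

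For the lower bound, fix a pattern with essential arity $r$. Sentences that are equivalent over this pattern cannot identify two different classes with this pattern, since each class would then be more probable than the other. Apply Lemma~\ref{lem:count} with $s=(2/r-\eps)\Lambda(k)\le k$. It shows that at most $2^{(1-\eps)k+\Oh(\Lambda(k))}$ classes of this pattern and level $k$ violate the lower bound. Each has probability at most $2^{1-k}$, so together they have probability $\Oh_\eps(2^{-\eps k/2})$. Summing both kinds of exceptions over the patterns and the levels $k>h$ proves part (b).
\end{proof}

For the uniform distribution we get a statement about exact definitions.

\begin{corollary}\label{cor:uniform}
Suppose $\cM$ has $2^H$ classes. All of them satisfy $C_\cM\le(4/r+\eps)\Lambda(H)+cQ$, and all but $c\,2^{(1-\gamma)H}$ of them satisfy
\[
\max\{D_\cM,\ (2/r-\eps)\Lambda(H)\}\ \le\ C_\cM\ \le\ (2/r+\eps)\Lambda(H)+c\min\{n,\,D_\cM\log n\}.
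\]
\end{corollary}

The next corollary is the counterpart of the identity between expected Kolmogorov complexity and entropy.

\begin{corollary}\label{cor:expect}
For every $\eps>0$,
\[
(1-\eps)H_S(\mu)-\Oh_\eps(1)\ \le\ \Big\langle\frac r2\,C_\mu\log C_\mu\Big\rangle\ \le\ (1+\eps)H_S(\mu)+\Oh_\eps\big(\langle Q\log 2Q\rangle\big).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with a sufficiently small $\eta$ in place of $\eps$, and write $Y=\frac r2C_\mu\log C_\mu$. For fixed $\kappa>0$, we have $\kappa\Lambda(x)\log(\kappa\Lambda(x))\sim\kappa x$ as $x\to\infty$. So a class that satisfies \eqref{eq:main} has $Y\ge(1-\eps)\iota-\Oh_\eps(1)$. For such a class, either $cQ\le\eta\Lambda(\iota)$ and $C_\mu\le(2/r+2\eta)\Lambda(\iota)$, or else $C_\mu=\Oh_\eps(Q)$. In both cases $Y\le(1+\eps)\iota+\Oh_\eps(Q\log2Q)$. For the other classes, part (a) gives $0\le Y=\Oh_\eps(\iota+Q\log2Q)$, and part (b) shows that the sum of $\mu(M)\iota(M)$ over them is $\Oh_\eps(1)$.
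\end{proof}

The two constants in Theorem~\ref{thm:main} really differ. The following is proved in Appendix~\ref{app:sharp} by an argument about cover-free families, as in \cite{BLM}.

\begin{proposition}\label{prop:sharp}
Suppose $\tau$ is not unary. Let $\eps>0$, let $n$ be large, and let $H=\lceil n^{3/2}\rceil$. There is $\cM\subseteq\Mod_n(\tau)$ with $2^H$ classes, all of essential arity $m$, such that one class has $C_\cM>(4/m-\eps)\Lambda(H)$.
\end{proposition}

Here $Q\le n=o(\Lambda(H))$, so the rank term does not account for the difference.

\begin{remark}
The rank term cannot be replaced by $\Oh(D_\cM)$, by Remark~\ref{rem:logn}. We do not know whether the factor $\log n$ is needed when the rank is large. For two models it is not, by Theorem~\ref{thm:pairs}.
\end{remark}

\section{Classes: Boltzmann entropy and absolute complexity}\label{sec:classes}

Following \cite{JKV}, the \textbf{Boltzmann entropy} of a set $\cM\subseteq\Mod_n(\tau)$ is $H_B(\cM):=\log|\cM|$, and a class $M$ of $\cM$ has probability $p_\equiv(M):=|M|/|\cM|$. The complexity of an isomorphism class does not grow monotonically with its own Boltzmann entropy. The linear orders, for instance, form a class with the largest possible entropy $\log n!$ and bounded complexity. A monotone asymptotic connection does hold for the entropy of the surrounding class $\cM$, however that class is chosen.

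\begin{theorem}\label{thm:boltzmann}
Let $\cM_n\subseteq\Mod_n(\tau)$ be arbitrary sets such that $B:=H_B(\cM_n)$ satisfies $B/(n\log n)\to\infty$. Under $p_\equiv$, with probability tending to $1$,
\[
C_{\cM_n}=\Big(\frac2r+o(1)\Big)\frac{B}{\log B}.
\]
Moreover, $\langle rC_{\cM_n}\rangle\sim2B/\log B$.
\end{theorem}

\begin{proof}
Let $\cM_n$ have $2^H$ classes. Each has at most $n!$ members, so $B-n\log n\le H\le B$ and $H\sim B$. Since $\log B=\Oh(\log n)$, we have $Q\le n=o(\Lambda(B))$. For each $\eps$, the exceptions in Corollary~\ref{cor:uniform} have probability at most $c\,2^{(1-\gamma)B}n!/2^B\to0$ under $p_\equiv$. They have complexity $\Oh(\Lambda(B))$, so they contribute $o(\Lambda(B))$ to the expectation.
\end{proof}

So far a description has only had to separate a model from the others in $\cM$. We now pass to absolute complexity. If a sentence of size $s$ defines $\cA$ within $\Mod_n(\tau)$, then every class $M$ of $\cA$ satisfies
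\begin{equation}\label{eq:twopart}
C_\cA(M)\ \le\ C(M)\ \le\ C_\cA(M)+s+1.
\end{equation}
As for Kolmogorov complexity, this is the point at which a computability assumption enters. Call distributions $\nu_n$ on $\Mod_n(\tau)$ \textbf{simple} if they are invariant under isomorphism and a single polylogarithmic-space machine decides whether $\nu_n(\MM)\ge2^{-k}$, given the diagram of $(1,\dots,n)$ in $\MM$ and $k$ in binary.

\begin{theorem}\label{thm:simple}
Let $\nu_n$ be simple distributions with Shannon entropies $H_n$. For every $\eps>0$,
\[
\Big|\Big\langle\frac r2\,C\log C\Big\rangle-H_n\Big|\ \le\ \eps H_n+\Oh_{\eps}(n\log n),
\]
where the constant also depends on the machine.
\end{theorem}

\begin{proof}
Let $\mu$ be the induced distribution on the classes of the support. Then $C\ge C_\mu$ and $H_S(\mu)\ge H_n-\log n!$, so Corollary~\ref{cor:expect} gives the lower bound.

For $k\ge1$, let $\cA_k=\{\MM\mid\nu_n(\MM)\ge2^{-k}\}$. This set has at most $2^k$ classes. It is defined in size $\Oh(n+\log k)$: quantify a list $\bar y$ of all elements, present its diagram by $\At$, and apply Lemma~\ref{lem:machine}. Say that $\MM$ has level $k$ if $2^{-k}<\nu_n(\MM)\le2^{1-k}$. Apply Corollary~\ref{cor:uniform} to $\cA_k$ with a small $\eta$ in place of $\eps$, and use \eqref{eq:twopart}. All models of level $k$ satisfy $C=\Oh_\eta(\Lambda(k)+n)$. They also satisfy
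\[
C\le(2/r+2\eta)\Lambda(k)+\Oh_\eta(n),
\]
apart from exceptions of probability at most $c\,2^{(1-\gamma)k}\,n!\,2^{1-k}$. For $k\ge(2/\gamma)n\log n$, this probability is at most $2c\,2^{-\gamma k/2}$. For smaller $k$, every model of level $k$ has $C=\Oh_\eta(n)$. The expected level is at most $H_n+1$, so the calculation in the proof of Corollary~\ref{cor:expect} gives the upper bound.
\end{proof}

The error term $n\log n$ is needed. For the uniform distribution over a unary vocabulary, $H_n=\Oh(n)$ and $\langle C\rangle=\Theta(n)$ \cite{JKV3}. When the rank is small, however, the code $X_q$ gives exact asymptotics at much lower entropies. In the last three cases below, the defining sentences are too short to list the elements of the model and then describe it. We regard a group as a model with one ternary relation $xy=z$.

\begin{theorem}\label{thm:examples}
In each case below, a fraction $1-o(1)$ of the isomorphism classes have absolute description complexity $(1+o(1))$ times the stated value.
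\begin{enumerate}
\item[(a)] Graphs with $n$ vertices and $e$ edges, where $e/n\to\infty$ and $e\le\frac12\binom n2$: the value is $H/\log H$ with $H=\log\binom{\binom n2}{e}$.
\item[(b)] Regular graphs of fixed degree $d\ge3$ on $n$ vertices, with $dn$ even: the value is $(d/2-1)n$.
\item[(c)] Trees on $n$ vertices: the value is $(\log\alpha_0)\,n/\log n$, where $\alpha_0=2.9557\ldots$ is Otter's constant.
\item[(d)] Groups of order $p^k$, for a fixed prime $p$ and $k\to\infty$: the value is $\frac4{243}\,k^3\log p/\log k$.
\end{enumerate}
\end{theorem}

Each case follows from Corollary~\ref{cor:uniform} and \eqref{eq:twopart}, given an enumeration result and a bound on the rank. The details are in Appendix~\ref{app:examples}. We finish with a worst-case result in which the sentence must also exclude models of other sizes.

\begin{theorem}\label{thm:groups}
Every group of order $n\ge3$ is, up to isomorphism, the only model of some sentence of size $\Oh(\log^3n/\log\log n)$. This bound is optimal when $n$ is a power of $2$.
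\end{theorem}

\begin{proof}
A \emph{subproduct} of $g_1,\dots,g_k$ is an element $g^\sigma=g_1^{\sigma_1}\cdots g_k^{\sigma_k}$ with $\sigma\in\{0,1\}^k$. Put $k=2\lfloor\log n\rfloor$. Let $\cA$ contain one copy of each nontrivial group that consists of the subproducts of some $k$ elements. These groups have order at most $n^2$. They are exactly the models of a sentence of size $\Oh(k)$, which states the axioms for nontrivial groups and
\[
\exists\bar g\,\forall x\,\exists y_0\dots\exists y_k\,\Big(y_0y_0=y_0\land y_k=x\land\bigwedge_{i=1}^k(y_i=y_{i-1}\lor y_{i-1}g_i=y_i)\Big).
\]

Every group of order $n$ occurs in $\cA$, by the doubling argument of \cite{BS}. If $U$ is the set of subproducts of $h_1,\dots,h_j$ and $h\notin U^{-1}U$, then appending $h$ doubles $|U|$. So after at most $\log n$ steps, $U^{-1}U$ is the whole group. It consists of the subproducts of $h_j^{-1},\dots,h_1^{-1},h_1,\dots,h_j$, and we pad this list with the identity.

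A member of $\cA$ is determined by saying that for some $\bar g$ every element is a subproduct, and listing which of the equations $g^\sigma g^{\sigma'}=g^{\sigma''}$ hold and which fail. This long sentence has rank $\Oh(k)$, so $D_\cA=\Oh(\log n)$. There are $2^{\Oh(\log^3n)}$ groups of order at most $n^2$ \cite{Pyber}. Corollary~\ref{cor:uniform} now gives
\[
C_\cA=\Oh(\log^3n/\log\log n)+\Oh(\log^2n)
\]
for every member, and we add the sentence that defines $\cA$. Optimality follows as in \cite{NT}: for $n$ a power of $2$ there are $2^{\Omega(\log^3n)}$ groups of order $n$ \cite{Higman}, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AV} S. Abiteboul and V. Vianu. Computing with first-order logic. \emph{J. Comput. System Sci.} 50, 1995.

\bibitem{AI} M. Adler and N. Immerman. An $n!$ lower bound on formula size. \emph{ACM Trans. Comput. Log.} 4, 2003.

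\bibitem{BS} L. Babai and E. Szemer\'edi. On the complexity of matrix group problems I. \emph{FOCS}, 1984.

\bibitem{Bohman} T. Bohman, A. Frieze, T. \L uczak, O. Pikhurko, C. Smyth, J. Spencer and O. Verbitsky. First-order definability of trees and sparse random graphs. \emph{Combin. Probab. Comput.} 16, 2007.

\bibitem{Bollobas} B. Bollob\'as. The asymptotic number of unlabelled regular graphs. \emph{J. London Math. Soc.} 26, 1982.

\bibitem{BFL} H. Buhrman, L. Fortnow and S. Laplante. Resource-bounded Kolmogorov complexity revisited. \emph{SIAM J. Comput.} 31, 2002.

\bibitem{BLM} H. Buhrman, S. Laplante and P. B. Miltersen. New bounds for the language compression problem. \emph{IEEE Conference on Computational Complexity}, 2000.

\bibitem{CFIKLS} M. Carmosino, R. Fagin, N. Immerman, P. Kolaitis, J. Lenchner and R. Sengupta. On the number of quantifiers needed to define Boolean functions. arXiv:2407.00688, 2024.

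\bibitem{DLW} A. Dawar, S. Lindell and S. Weinstein. Infinitary logic and inductive definability over finite structures. \emph{Inform. and Comput.} 119, 1995.

\bibitem{EF} H.-D. Ebbinghaus and J. Flum. \emph{Finite Model Theory}. Second edition, Springer, 1999.

\bibitem{FLVW} R. Fagin, J. Lenchner, N. Vyas and R. Williams. On the number of quantifiers as a complexity measure. arXiv:2207.00104, 2022.

\bibitem{FR} J. Ferrante and C. Rackoff. \emph{The Computational Complexity of Logical Theories}. Springer, 1979.

\bibitem{FT} F. Fich and M. Tompa. The parallel complexity of exponentiating polynomials over finite fields. \emph{J. ACM} 35, 1988.

\bibitem{GS} W. Goh and E. Schmutz. Unlabeled trees: distribution of the maximum degree. \emph{Random Structures Algorithms} 5, 1994.

\bibitem{HV} L. Hella and J. V\"a\"an\"anen. The size of a formula as a measure of complexity. In \emph{Logic Without Borders}, De Gruyter, 2015.

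\bibitem{Higman} G. Higman. Enumerating $p$-groups I. \emph{Proc. London Math. Soc.} 10, 1960.

\bibitem{Imm} N. Immerman. Number of quantifiers is better than number of tape cells. \emph{J. Comput. System Sci.} 22, 1981.

\bibitem{JKV} R. Jaakkola, A. Kuusisto and M. Vilander. Relating description complexity to entropy. arXiv:2209.12564, 2022.

\bibitem{JKV2} R. Jaakkola, A. Kuusisto and M. Vilander. A monotone connection between model class size and description length. arXiv:2301.13800, 2023.

\bibitem{JKV3} R. Jaakkola, A. Kuusisto and M. Vilander. Description complexity of unary structures in first-order logic with links to entropy. arXiv:2406.02108, 2024.

\bibitem{LV} M. Li and P. Vit\'anyi. \emph{An Introduction to Kolmogorov Complexity and Its Applications}. Fourth edition, Springer, 2019.

\bibitem{LS} E. Lubetzky and A. Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.} 153, 2010.

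\bibitem{Lupanov} O. B. Lupanov. On a method of circuit synthesis. \emph{Izv. VUZ Radiofizika} 1, 1958.

\bibitem{NT} A. Nies and K. Tent. Describing finite groups by short first-order sentences. \emph{Israel J. Math.} 221, 2017.

\bibitem{NZ} N. Nisan and D. Zuckerman. Randomness is linear in space. \emph{J. Comput. System Sci.} 52, 1996.

\bibitem{Otter} R. Otter. The number of trees. \emph{Ann. of Math.} 49, 1948.

\bibitem{PSV} O. Pikhurko, J. Spencer and O. Verbitsky. Succinct definitions in the first order theory of graphs. \emph{Ann. Pure Appl. Logic} 139, 2006.

\bibitem{PV} O. Pikhurko and O. Verbitsky. Logical complexity of graphs: a survey. \emph{Contemp. Math.} 558, 2011.

\bibitem{Pyber} L. Pyber. Enumerating finite groups of given order. \emph{Ann. of Math.} 137, 1993.

\bibitem{Rabin} M. O. Rabin. Fingerprinting by random polynomials. Report TR-15-81, Harvard University, 1981.

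\bibitem{Sims} C. C. Sims. Enumerating $p$-groups. \emph{Proc. London Math. Soc.} 15, 1965.

\bibitem{Sipser} M. Sipser. A complexity theoretic approach to randomness. \emph{STOC}, 1983.

\bibitem{SM} L. Stockmeyer and A. Meyer. Word problems requiring exponential time. \emph{STOC}, 1973.

\bibitem{VS} H. Vinall-Smeeth. From quantifier depth to quantifier number: separating structures with $k$ variables. arXiv:2311.15885, 2023.

\end{thebibliography}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:rabin}}\label{app:rabin}

(a) The difference of the two strings is a nonzero polynomial of degree less than $N$, so it has at most $N/b$ irreducible factors of degree $b$. There are at least $2^b/(2b)$ irreducible polynomials of degree $b$ over $\mathbb F_2$.

(b) An entry of a product of polynomially many matrices over $\mathbb F_2$ can be computed in polylogarithmic space by recursive halving. A bounded number of such computations can be composed within polylogarithmic space. Let $A$ be the matrix of multiplication by $Z$ on $\mathbb F_2[Z]/(f)$. Squaring is a linear map on this ring, and its matrix $F$ has columns $A^{2h}1$ for $h<\deg f$. Hence $Z^{2^j}=F^jA1$. If this vector has coordinates $c_{j,h}$, then multiplication by it has matrix $\sum_hc_{j,h}A^h$. To get $Z^u$, multiply these matrices over the positions $j$ of the ones in $u$, and apply the product to $1$. \qed

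\subsection{Proof of Lemma \ref{lem:machine}}\label{app:machine}

A configuration, including the positions of the input heads, takes $S=\log^{\Oh(1)}L$ bits. Let halting configurations be their own successors. A Boolean circuit of size $S^{\Oh(1)}$, with the input lengths built in, computes the next configuration from the current one and the scanned input bits. Quantifying its gate values, we define the one-step relation $R_0(\bar c,\bar c')$ from $I_1,\dots,I_k$ with weight $S^{\Oh(1)}$. For $h<S$, put
\[
R_{h+1}(\bar c,\bar c'):=\exists\bar c''\,\big(R_h[\bar c,\bar c'']\land R_h[\bar c'',\bar c']\big).
\]
Each of these definitions has weight $\Oh(S)$. The machine halts within $2^S$ steps, so it accepts if and only if $R_S$ leads from the initial configuration to an accepting one. Lemma~\ref{lem:comp} gives the bound. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

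Assume $\eps<1/m$, and put $h=2^H$. Let $\cF$ be the set of classes of $\Mod_n(\tau)$ in which all coordinates of all relations are essential. Almost all models have this pattern, so $|\cF|=2^{\Omega(n^2)}$. Let $\Phi$ be the set of sentences of size at most $(4/m-\eps)\Lambda(H)$, up to equivalence over $\cF$. By Lemma~\ref{lem:count}, $|\Phi|\le h^2/4$ for large $n$.

At most $|\Phi|$ classes are defined within $\cF$ by a member of $\Phi$. So we can choose $h/2$ classes that are not defined in this way. For a chosen class $M$, let $\Phi_M$ consist of the members of $\Phi$ that hold in $M$ and in no other chosen class. These sets are disjoint, so one of them has at most $h/2$ elements. Fix this $M$. For each sentence in $\Phi_M$, add a class of $\cF$ other than $M$ in which the sentence holds. Then add further classes of $\cF$ until there are exactly $h$. No member of $\Phi$ defines $M$ within the union $\cM$ of these classes. \qed

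\subsection{Proof of Theorem \ref{thm:examples}}\label{app:examples}

Let $\cA\subseteq\Mod_n(\tau)$ be the family in question, and let it have $2^H$ classes. By Corollary~\ref{cor:uniform} and \eqref{eq:twopart}, almost all classes have $C=(2/r+o(1))\Lambda(H)$, provided that $H\to\infty$, that $\cA$ is defined in size $o(\Lambda(H))$, and that almost all classes have $Q=o(\Lambda(H))$. We check these conditions. For graphs $r=2$, and for nontrivial groups $r=3$.

\medskip\noindent\textbf{(a) Graphs with $e$ edges.}
The quantity $\log\binom{\binom n2}{e}\ge e\log(\binom n2/e)$ grows faster than $n\log n$, and it differs from the logarithm of the number of classes by at most $n\log n$. So $Q\le n=o(\Lambda(H))$. Edges can be counted in logarithmic space, so $\cA$ is defined in size $\Oh(n)$, as in the proof of Theorem~\ref{thm:simple}.

\medskip\noindent\textbf{(b) Regular graphs.}
The family is defined by a fixed sentence. The number $L_n$ of labelled $d$-regular graphs satisfies $\log L_n=(d/2)n\log n+\Oh_d(n)$, and the number of classes is asymptotic to $L_n/n!$ \cite{Bollobas}. Hence $\Lambda(H)\sim(d/2-1)n$. It also follows that an invariant property of almost all labelled graphs holds for almost all classes. By \cite[Lemma 2.1]{LS}, in almost all $d$-regular graphs every ball of radius $R=\lfloor\frac15\log_{d-1}n\rfloor$ induces a subgraph with at most one cycle. We show that such a graph is defined in rank $n^{1-\Omega_d(1)}$.

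Put $\rho=\lfloor R/4\rfloor$. Let $u\ne v$ be vertices, and let $\Gamma$ be the subgraph induced by the balls of radius $\rho$ around them. Each component of $\Gamma$ lies in a ball of radius $3\rho+1\le R$, so it has at most one cycle. Root each component at its cycle, or at any vertex if it has none. By symmetry, assume that $u$ is at least as deep as $v$. Since $d\ge3$, the vertex $u$ has a child. The subtree rooted at that child avoids $v$ and is attached to the rest of $\Gamma$ only through $u$. Its vertices at tree distance less than $\rho$ from $u$ have $d-1\ge2$ children. So it contains at least $2^{\rho-1}$ vertices $x$ within distance $\rho$ of $u$. No such $x$ is equidistant from $u$ and $v$, because a shortest path from $v$ to $x$ would then lie in $\Gamma$ and pass through $u$.

By the union bound, a random set of $\Oh(n2^{-\rho}\log n)$ vertices contains, with positive probability, such an $x$ for every pair $u,v$. Fix such a set $S$. All vertices then have different vectors of distances to $S$. To define the graph, quantify the members of $S$ and say that exactly these vectors occur, once each, with the correct adjacencies. Distances can be specified in rank $\Oh(\log n)$, so the whole sentence has rank $|S|+\Oh(\log n)$.

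\medskip\noindent\textbf{(c) Trees.}
By \cite{Otter}, $H=n\log\alpha_0-\Oh(\log n)$. A graph is a tree if it is connected and deleting any edge disconnects its ends. By repeated doubling and Lemma~\ref{lem:comp}, this can be said in size $\Oh(\log n)$. Almost all unlabelled trees have maximum degree $\Delta=\Oh(\log n)$ \cite{GS}, and a tree of maximum degree $\Delta$ is defined in rank $\Oh(\Delta\log n)$ \cite{Bohman}. So $Q=\Oh(\log^3n)$ for almost all classes.

\medskip\noindent\textbf{(d) Groups of order $p^k$.}
The family is defined by the group axioms. By \cite{Higman,Sims}, $H\sim\frac2{27}k^3\log p$, so $\log H\sim3\log k$. The proof of Theorem~\ref{thm:groups} gives $D_\cA=\Oh_p(k)$, so $Q=\Oh_p(k^2)=o(\Lambda(H))$. The constant is $\frac23\cdot\frac2{27}\cdot\frac13=\frac4{243}$. \qed

\end{document}
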